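\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Berger--Wang formula in spaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{AMS Classif.} Primary 20F65, 20F67; Secondary 37H15, 15A60}
\thanks{\textit{Key words and phrases:} joint spectral radius, Berger--Wang
formula, CAT(0) cube complex, CAT(0) group, translation length}

\begin{abstract}
It is proved that the joint stable length of a finite set of automorphisms of
a finite-dimensional CAT(0) cube complex equals the supremum of the normalized
translation lengths of products. This holds for the CAT(0) metric, for the
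combinatorial metric, and for every $\ell^p$-metric. For general CAT(0) groups
the formula is false: we construct one in which the ratio of its two sides is
unbounded over finite symmetric generating sets. The proof of the positive
result rests on a stationary decomposition into chains of the halfspaces
crossed by a trajectory.
\end{abstract}

\maketitle

\section{Introduction}

The joint spectral radius, which goes back to Rota and Strang \cite{RS}, is the
largest rate at which products of matrices from a given set can grow. Berger
and Wang \cite{BW} proved in 1992 that this rate can be recovered from the
eigenvalues of the products. Their theorem has a geometric form. Let $S$ be a
finite set of isometries of a metric space $(X,d)$, let $o\in X$, and let $S^n$
be the set of products of $n$ elements of $S$. The \textit{joint stable length}
of $S$ and the \textit{translation length} of an isometry $g$ are
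\begin{equation}\label{ell}
\ell(S):=\lim_{n\to\infty}\frac1n\max_{g\in S^n}d(o,go),\qquad
\tau(g):=\lim_{n\to\infty}\frac1n\,d(o,g^no).
\end{equation}
Neither depends on $o$. The growth attained by periodic products is
\begin{equation}\label{lam}
\lambda(S):=\sup_{n\ge1}\frac1n\max_{g\in S^n}\tau(g),
\end{equation}
and always $\lambda(S)\le\ell(S)$. We call the equality
\begin{equation}\label{bw}
\ell(S)=\lambda(S)
\end{equation}
the \textit{BW-formula}. When it holds, a bound on the translation lengths of
individual elements gives a bound on the growth of all products at once.

Oreg\'on-Reyes \cite{OR} and Breuillard and Fujiwara \cite{BF} proved
\eqref{bw} for Gromov hyperbolic spaces. The second paper also derives it, from
the matrix theory, for symmetric spaces of noncompact type and for Bruhat--Tits
buildings. It shows as well that \eqref{bw} fails for a certain non-discrete
group of motions of $\mathbb R^4$. This left open how far the formula extends
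in nonpositive curvature. Two basic cases are CAT(0) cube complexes, and
\textit{CAT(0) groups}, that is, groups acting geometrically (properly and
cocompactly by isometries) on CAT(0) spaces. We settle both, with opposite
answers.

For cube complexes the answer is positive. We show (Theorem~\ref{main}) that
\eqref{bw} holds for every finite set of automorphisms of a finite-dimensional
CAT(0) cube complex. The cubes may carry any $\ell^p$-norm, $1\le p\le\infty$,
so both the CAT(0) metric and the combinatorial metric are covered. The complex
need not be locally finite, the set need not be symmetric, and nothing is
assumed about the group it generates. In fact, for almost every trajectory
$g_n=\omega_0\cdots\omega_{n-1}$ of any ergodic stationary process with values
in $S$, we obtain the \textit{ergodic BW-formula}
\begin{equation}\label{ebw}
\limsup_{n\to\infty}\frac{\tau(g_n)}n=\lim_{n\to\infty}\frac{d(o,g_no)}n .
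\end{equation}

We stress that the dimension must be finite. Let $G$ be an infinite finitely
generated torsion group \cite{Go}. The torsion group $(\mathbb Z/2)\wr G$ acts
on the infinite cube whose vertices are the finite subsets of $G$. Let $S$
consist of the products $\sigma s$, where $\sigma$ toggles the identity element
and $s$ runs over a finite symmetric generating set of $G$. Then $\lambda(S)=0$.
But the product of $n$ such elements along a geodesic of $G$ sends the empty
set to a set of size $n$, so $\ell(S)\ge1$ in the combinatorial metric.

For CAT(0) groups the answer is negative. We construct (Theorem~\ref{counter}) a
group acting geometrically on the product of $\mathbb R^4$ and a tree, and
finite symmetric generating sets $S_N$ of it, such that
\begin{equation}\label{fail}
\ell(S_N)/\lambda(S_N)\longrightarrow\infty .
\end{equation}
So \eqref{bw} cannot be repaired by inserting a constant, and it fails for every
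geometric action of this group. The group is a multiple HNN extension of the
kind introduced by Leary and Minasyan \cite{LM}. The use of rotations of
$\mathbb R^4$ without fixed vectors is the mechanism of the Euclidean example
in \cite{BF}.

To pass from \eqref{ebw} to \eqref{bw} we follow Morris \cite{Mo}, who proved the
linear Berger--Wang formula in this way; for $2\times2$ matrices the analogue
of \eqref{ebw} is due to Avila and Bochi \cite{AB}. What has to be found is a
substitute for the Oseledets splitting. We split the halfspaces crossed by a
trajectory into finitely many stationary families, each with its own speed, and
show that the drift is the $\ell^p$-norm of the vector of speeds. At suitable
return times, $g_n$ translates all the families at almost full speed.
Dilworth's theorem was applied to intervals of cube complexes in \cite{BCGNW},
and our families are a stationary counterpart of Hagen's decomposition of
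boundary sets \cite{Ha}. Detecting translation by a nested image of a halfspace
is a standard device \cite{Sa,CS}; it was used for nonelementary random walks
in \cite{FLM}.

At the end of the paper we apply the formula to word length in Coxeter groups
and to marked length spectra.

\section{Some auxiliary results}

Until Section~\ref{s:counter}, $X$ is a CAT(0) cube complex of dimension
$D<\infty$ and $p\in[1,\infty]$ is fixed. We give each cube the $\ell^p$-norm and
denote the resulting length metric by $d$. For $p=2$ this is the CAT(0) metric.
For $p=1$ the distance between vertices is the combinatorial one.

Halfspaces are regarded as sets of vertices and are ordered by reverse
inclusion:
\[
h<k\quad\text{means}\quad h\supsetneq k .
\]
Two halfspaces are \textit{transverse} if they and their complements have four
nonempty intersections. At most $D$ halfspaces can be pairwise transverse. For
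vertices $x,y$ let $P(x,y)$ be the finite poset of halfspaces that contain $y$
but not $x$.

For a halfspace $h$ let $f_h:X\to[0,1]$ be the function that is affine on cubes
and agrees on vertices with the indicator of $h$. On a cube, the nonconstant
functions $f_h$ are its coordinates, up to the change $f\mapsto1-f$. At every
point of $X$,
\begin{equation}\label{constraint}
h<k\ \text{ and }\ f_k>0\quad\Longrightarrow\quad f_h=1 .
\end{equation}
The vertices on combinatorial geodesics from $x$ to $y$ span a subcomplex. The
functions $f_h$, $h\in P(x,y)$, identify it with the set of all points of
$[0,1]^{P(x,y)}$ satisfying \eqref{constraint}. For these facts see
\cite{Sa,AOS}.

It is convenient to measure posets directly. A \textit{schedule} for a finite
poset $P$ is a Lipschitz path $(f_h(t))_{h\in P}$ in $[0,1]^P$ whose coordinates
are nondecreasing, go from $0$ to $1$, and satisfy \eqref{constraint} at all
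times. Let $|P|$ be the infimum of the $\ell^p$-lengths of schedules, with
$|\varnothing|=0$. Cardinality is denoted by $\#$.

\begin{lemma}\label{poset}
Let $P$ be a finite poset. Subsets carry the induced order.

\emph{(a)} If $Q\subset P$, then $|Q|\le|P|\le|Q|+\#(P\setminus Q)$.

\emph{(b)} Let $P=P_1\sqcup\dots\sqcup P_r$, where for $a<b$ no element of $P_b$
is below an element of $P_a$. Then $|P|\le\sum_a|P_a|$. Equality holds if for
$a<b$ every element of $P_a$ is below every element of $P_b$.

\emph{(c)} For any partition $P=P_1\sqcup\dots\sqcup P_r$ we have
$|P|\ge\|(|P_a|)_a\|_p$. Equality holds if elements of different parts are
incomparable.
\end{lemma}

\begin{proof}
We first make an observation. Suppose that every element of a set $U$ is below
every element of a set $V$. In any schedule consider the first moment at which
all coordinates in $U$ equal $1$ (the initial moment if $U$ is empty). By
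\eqref{constraint} and continuity, all coordinates in $V$ equal $0$ at this
moment.

(a) A schedule for $P$ restricts to one for $Q$. For the second inequality we
may assume $P=Q\cup\{h\}$. Apply the observation to a schedule for $Q$, with $U$
and $V$ the sets of elements below and above $h$. Stop at the moment found,
raise $f_h$ from $0$ to $1$, and continue.

(b) Schedules for $P_1,\dots,P_r$ can be run one after another. Under the
additional assumption, the observation cuts every schedule for $P$ into
consecutive schedules for the parts.

(c) Let $f^a$ be the restriction of a schedule $f$ to $P_a$. By Minkowski's
inequality,
\[
\int\|\dot f\|_p\,dt=\int\bigl\|(\|\dot f^a\|_p)_a\bigr\|_p\,dt
\ge\Bigl\|\Bigl(\int\|\dot f^a\|_p\,dt\Bigr)_a\Bigr\|_p\ge\|(|P_a|)_a\|_p .
\]
If different parts are incomparable, schedules for them can be run
simultaneously, each at constant speed. This gives the reverse inequality.
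\end{proof}

\begin{lemma}\label{dist}
For any vertices $x,y$ we have $d(x,y)=|P(x,y)|$.
\end{lemma}

\begin{proof}
The functions $f_h$, $h\in P(x,y)$, map a piecewise linear path from $x$ to $y$
to a path in $[0,1]^{P(x,y)}$ that is no longer and satisfies
\eqref{constraint}. Replace each coordinate by its running maximum. This
preserves \eqref{constraint} and does not increase the speed of any coordinate,
so we get a schedule. Conversely, a schedule is a path from $x$ to $y$ in the
subcomplex described above. By monotonicity it consists of finitely many arcs,
each lying in one cube, so it has the same length in $X$.
\end{proof}

Fix a finite set $S$ of automorphisms of $X$ and a vertex $o$. Let
$\Omega=S^{\mathbb Z}$, with the left shift. For $\omega\in\Omega$ define $g_n$
and $o_n$, $n\in\mathbb Z$, by
\[
g_0=1,\qquad g_{n+1}=g_n\omega_n,\qquad o_n=g_no .
\]
Shifting $\omega$ renumbers the trajectory $(o_n)$ and moves it by the
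automorphism $\omega_0^{-1}$. The functions $d(o,o_n)$ are continuous on $\Omega$
and form a subadditive sequence. By Kingman's theorem, for every ergodic
invariant probability measure $\mu$ there is a constant $\chi(\mu)$, the
\textit{drift}, such that $d(o,o_n)/n\to\chi(\mu)$ almost surely. We need the
following case of the variational principle for continuous subadditive
sequences; see \cite{Sc} or \cite[Appendix A]{Mo2}.

\begin{lemma}\label{var}
There is an ergodic invariant probability measure $\mu$ on $\Omega$ with
$\chi(\mu)=\ell(S)$.
\end{lemma}

The last lemma of this section will be used to discard boundary effects.

\begin{lemma}\label{edge}
Let $\mathcal F$ be a finite set. Let $r(j,u)$, $j\in\mathbb Z$, $u\in\mathcal F$,
be finite nonnegative random variables that form an ergodic stationary sequence
in $j$. Then almost surely, for every $R\ge0$,
\[
\#\{(j,u):0\le j<n,\ r(j,u)\ge\min(j,n-j)-R\}=o(n).
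\]
\end{lemma}

\begin{proof}
For any integer $K$, all but $2(K+R+1)\#\mathcal F$ of these pairs satisfy
$r(j,u)\ge K$. By Birkhoff's theorem, the upper limit of their number divided by
$n$ is at most $\sum_u\mathbb P(r(0,u)\ge K)$. Let $K\to\infty$.
\end{proof}

\section{Halfspaces along a stationary trajectory}

In this section and the next, $\mu$ is an ergodic invariant probability measure
on $\Omega$ and $\chi=\chi(\mu)$.

\subsection{Essential halfspaces.}

We say that a halfspace $h$ is \textit{crossed at time $j$} if it contains
exactly one of $o_j$, $o_{j+1}$. In that case $h=g_ju$, where $u$ belongs to the
finite set $\mathcal F$ of halfspaces that, for some $s\in S$, contain exactly
one of $o$, $so$.

Call $h$ \textit{essential} if $o_n\in h$ and $o_{-n}\notin h$ for all large $n$.
Let $E=E(\omega)$ be the poset of essential halfspaces. For $h\in E$ let $t(h)$
be its first crossing time. Thus $o_n\notin h$ for $n\le t(h)$, and
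$o_{t(h)+1}\in h$. For $h,k\in E$ it follows that
\begin{equation}\label{time}
h<k\quad\Longrightarrow\quad t(h)\le t(k).
\end{equation}
Any two essential halfspaces intersect, and so do their complements. Hence
incomparable elements of $E$ are transverse, and antichains in $E$ have at most
$D$ elements.

For $Q\subset E$ put $Q[m,n)=\{h\in Q:m\le t(h)<n\}$. This set has at most
$(n-m)\#\mathcal F$ elements.

\begin{lemma}\label{essential}
Almost surely $|E[0,n)|/n\to\chi$.
\end{lemma}

\begin{proof}
Suppose that $g_ju$ is crossed at time $j$. Consider the distances from $j$ to
the preceding and to the following crossing time of this halfspace, counting a
distance as $0$ if there is no such time. Let $r(j,u)$ be the larger of the two.
For other pairs put $r(j,u)=0$.

Every $h\in P(o,o_n)\cup E[0,n)$ is crossed at some time in $[0,n)$. If it is
never crossed outside $[0,n)$, it belongs to both sets. So a halfspace in their
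symmetric difference has two consecutive crossing times, one of which, $j$, is
in $[0,n)$ while the other is not. Then $h=g_ju$ with
$r(j,u)\ge\min(j,n-j)$. By Lemma~\ref{edge}, the symmetric difference has $o(n)$
elements. Now Lemmas~\ref{poset}(a) and~\ref{dist} give
$|E[0,n)|=d(o,o_n)+o(n)$.
\end{proof}

\subsection{Decomposition into chains.}

By Dilworth's theorem \cite{Di}, a poset, finite or infinite, whose antichains
have at most $D$ elements is a disjoint union of $D$ chains, some possibly
empty. We need such a decomposition of $E$ to be stationary. This is possible
after extending the probability space. Let
$\mathcal K=\{0,1,\dots,D\}^{\mathbb Z\times\mathcal F}$, with the shift in the
first variable.

\begin{lemma}\label{chains}
There is an ergodic invariant probability measure $\nu$ on
$\Omega\times\mathcal K$ that projects to $\mu$ and is such that, for almost
every $(\omega,\kappa)$:
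\begin{itemize}
\item[(i)] $\kappa(j,u)\ne0$ if and only if $g_ju\in E$ and $t(g_ju)=j$;
\item[(ii)] for each $i=1,\dots,D$ the set $C_i=\{g_ju:\kappa(j,u)=i\}$ is a
chain.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(\omega,\kappa)$ satisfying (ii). It is invariant.
It is closed, because whether $g_ju$ and $g_{j'}u'$ are comparable depends on
finitely many coordinates of $\omega$. The map
$\pi(\omega,\kappa)=(\omega,\mathbf 1_{\kappa\ne0})$ is continuous and commutes
with the shifts.

Let $e(\omega)$ be the indicator of the set of pairs $(j,u)$ with $g_ju\in E$ and
$t(g_ju)=j$. The map $e$ is Borel and commutes with the shifts, so the law
$\tilde\mu$ of $(\omega,e(\omega))$ is invariant and ergodic. By Dilworth's
theorem, $(\omega,e(\omega))\in\pi(Z)$ for every $\omega$. Thus $\tilde\mu$ is an
ergodic measure on a continuous factor of the compact system $Z$, and therefore
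has an ergodic invariant lift $\nu$ to $Z$.
\end{proof}

From now on probabilities and expectations refer to $\nu$. The chains $C_i$
partition $E$. By \eqref{time}, if $h,k\in C_i$ and $t(h)<t(k)$, then $h<k$. By
ergodicity, each $C_i$ is either almost surely empty or almost surely has
elements with arbitrarily large $t$. Let $I$ be the set of indices of the second
kind.

For $i,j\in I$, the existence of $h\in C_i$ and $k\in C_j$ with $h<k$ is an
invariant event. Write $i\to j$ if its probability is $1$. Otherwise its
probability is $0$.

\begin{lemma}\label{arrow}
If $i\to j$, then almost surely each $h\in C_i$ is below all $k\in C_j$ with
$t(k)$ sufficiently large. In particular, $\to$ is a preorder on $I$.
\end{lemma}

\begin{proof}
With positive probability there are $h'\in C_i$ and $k'\in C_j$ with $h'<k'$ and
$t(h')=0$. By the ergodic theorem, almost surely there are such pairs with
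$t(h')$ arbitrarily large. Given $h$, take one with $t(h')>t(h)$. Then
$h<h'<k'<k$ whenever $k\in C_j$ and $t(k)>t(k')$. Reflexivity is clear, and
transitivity follows by applying the first assertion twice.
\end{proof}

Let $I_1,\dots,I_m$ be the equivalence classes of this preorder. Number them so
that $i\to j$ with $i\in I_a$, $j\in I_b$ implies $a\le b$. Put
$E_a=\bigcup_{i\in I_a}C_i$. Almost surely the following two statements hold.
\begin{itemize}
\item[(E1)] If $h\in E_a$, $k\in E_b$ and $h<k$, then $a\le b$ and
$t(h)\le t(k)$.
\item[(E2)] For each $h\in E_a$ there is a least integer $r(h)\ge0$ such that
$h<k$ for all $k\in E_a$ with $t(k)\ge t(h)+r(h)$.
\end{itemize}

\subsection{A formula for the drift.}

By \eqref{time} and Lemma~\ref{poset}(b), the sequence $|E_a[0,n)|$ is
subadditive. By Kingman's theorem there are constants $v_a$ such that
\begin{equation}\label{speed}
|E_a[0,n)|/n\longrightarrow v_a
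\end{equation}
almost surely and in $L^1$. Put $v=(v_1,\dots,v_m)$.

Halfspaces from different families may well be nested, so the trajectory need
not lie in a product. Nevertheless the families can be traversed
simultaneously, provided each lags behind the preceding one.

\begin{proposition}\label{drift}
$\chi=\|v\|_p$.
\end{proposition}

\begin{proof}
If $m=0$, both sides vanish by Lemma~\ref{essential}. Let $m\ge1$. The inequality
$\chi\ge\|v\|_p$ follows from Lemmas~\ref{poset}(c) and~\ref{essential}.

For the converse, fix an integer $L\ge1$. Define the \textit{stage} of $h\in E_a$
to be $\lfloor t(h)/L\rfloor+a$. The halfspaces of stage $j$ form the set
\[
Q_j=\bigsqcup_{a=1}^m E_a\bigl[(j-a)L,\,(j-a+1)L\bigr).
\]
If $h<k$, then by (E1) the stage of $h$ is at most that of $k$, and the stages
can be equal only if $h$ and $k$ are in the same family. In particular, the $m$
parts of $Q_j$ are mutually incomparable. By Lemma~\ref{poset},
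\[
|E[0,NL)|\le\sum_{j=1}^{N+m-1}|Q_j|,\qquad
|Q_j|=\Bigl\|\Bigl(\bigl|E_a[(j-a)L,(j-a+1)L)\bigr|\Bigr)_a\Bigr\|_p .
\]
The expectation of $|Q_j|$ does not depend on $j$. Take expectations, divide by
$NL$ and let $N\to\infty$. Lemma~\ref{essential}, bounded convergence and
stationarity give
\[
\chi\le\frac{\mathbb E|Q_0|}{L}\le\|v\|_p+\sum_{a=1}^m
\mathbb E\,\Bigl|\frac{|E_a[0,L)|}{L}-v_a\Bigr| .
\]
By \eqref{speed}, the last sum tends to $0$ as $L\to\infty$.
\end{proof}

\section{The BW-formulas for cube complexes}

\subsection{A lower bound for translation length.}

The next lemma involves no probability.

\begin{lemma}\label{closing}
Let $g$ be an automorphism of $X$, let $x$ be a vertex, and let $h_1,\dots,h_m$ be
halfspaces with
\[
x\notin h_a,\qquad gx\in h_a,\qquad h_a<gh_a .
\]
Let $P_1,\dots,P_m$ be disjoint finite sets of halfspaces such that
$h_a<k<gh_a$ for $k\in P_a$. Assume that no element of $\bigcup_aP_a$ is contained
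in any of the halfspaces $gh_b$. Then
\[
\tau(g)\ge\|(|P_a|)_a\|_p .
\]
\end{lemma}

\begin{proof}
Fix $J\ge1$. For $k\in P_a$ and $0\le j<J$ we have
\[
h_a\supset g^jk\supset g^{j+1}h_a\supset g^Jh_a\ni g^{J+1}x .
\]
Since $x\notin h_a$, all the sets $g^jP_a$, $0\le j<J$, lie in $P(x,g^{J+1}x)$.

These sets are pairwise disjoint. Indeed, let $g^jk=g^{j'}k'$ with $k\in P_a$,
$k'\in P_b$ and $j\ge j'$. If $j>j'$, then $k'=g^{j-j'}k\subset gh_a$, which is
excluded. So $j=j'$ and $k=k'$, whence $a=b$.

For $j<j'$ and $k,k'\in P_a$ we have
$g^jk<g^{j+1}h_a\le g^{j'}h_a<g^{j'}k'$. By Lemma~\ref{poset}(b),
\[
\Bigl|\bigcup_{0\le j<J}g^jP_a\Bigr|=J|P_a| .
\]
Lemmas~\ref{dist} and~\ref{poset}(a),(c) now give
$d(x,g^{J+1}x)\ge J\|(|P_a|)_a\|_p$. Divide by $J$ and let $J\to\infty$.
\end{proof}

\subsection{The ergodic BW-formula.}

We are ready to prove \eqref{ebw}.

\begin{theorem}\label{ergodic}
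For $\mu$-almost every $\omega$ we have
$\limsup_{n\to\infty}\tau(g_n)/n=\chi(\mu)$.
\end{theorem}

\begin{proof}
Since $\tau(g_n)\le d(o,o_n)$, only the lower bound needs proof, and we may assume
$m\ge1$. Apply Lemma~\ref{edge} to the variables equal to $r(g_ju)$ from (E2) when
$\kappa(j,u)\ne0$, and to $0$ otherwise. Fix a recurrent point $(\omega,\kappa)$ at
which its conclusion and all the almost sure statements of Section~3 hold. Such
points have full measure.

Choose $h_a\in E_a$ for each $a$, and an integer $R$ with $|t(h_a)|<R$ for all $a$.
By recurrence there are arbitrarily large $n$ such that
\[
\omega_{n+j}=\omega_j,\qquad\kappa(n+j,\cdot)=\kappa(j,\cdot)\qquad(|j|\le R).
\]
Take such an $n$ and put $g=g_n$. Then $g_{n+j}=gg_j$ for $|j|\le R$.

Write $h_a=g_ju$ with $j=t(h_a)$. Then $gh_a=g_{n+j}u$ and
$\kappa(n+j,u)=\kappa(j,u)$. So $gh_a$ is essential, lies in the same chain as
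$h_a$, and satisfies
\[
t(gh_a)=n+t(h_a)>n-R .
\]
In particular $h_a<gh_a$. The vertex $x=o_{-R}$ is not in $h_a$. Its image
$gx=o_{n-R}$ is in $h_a$ once $n$ is large, because $h_a$ is essential. Put
\[
P_a=\{k\in E_a[0,n-R):h_a<k<gh_a\}.
\]
For $k\in P_a$ we have $t(k)<t(gh_b)$ for every $b$, so $k$ is not contained in
$gh_b$. Thus Lemma~\ref{closing} applies.

Let $k\in E_a[0,n)\setminus P_a$. By (E2), either $t(k)<t(h_a)+r(h_a)$ or
$t(k)+r(k)\ge n-R$. The number of halfspaces of the first kind is bounded
independently of $n$. By Lemma~\ref{edge}, the number of those of the second kind
is $o(n)$. Lemma~\ref{poset}(a) and \eqref{speed} give $|P_a|=nv_a+o(n)$.
Therefore, along the chosen values of $n$,
\[
\tau(g_n)\ge n\|v\|_p-o(n)=n\chi-o(n),
\]
where the equality is Proposition~\ref{drift}.
\end{proof}

\subsection{The BW-formula.}

\begin{theorem}\label{main}
Let $X$ be a finite-dimensional CAT(0) cube complex with its $\ell^p$-metric,
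$1\le p\le\infty$. Then $\ell(S)=\lambda(S)$ for every finite set $S$ of
automorphisms of $X$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{ergodic} to the measure from Lemma~\ref{var}. Since
$g_n\in S^n$, we get $\lambda(S)\ge\ell(S)$.
\end{proof}

\section{A CAT(0) group without the BW-formula}\label{s:counter}

\subsection{The group.}

Identify $\mathbb R^4$ with the quaternions $\mathbb H$, and let
$\Lambda=\mathbb Z+\mathbb Z\mathbf i+\mathbb Z\mathbf j+\mathbb Z\mathbf k$.
Consider the unit quaternions
\[
q_1=(3+4\mathbf i)/5,\qquad q_2=(3+4\mathbf j)/5,
\]
and the multiplicative group $F$ that they generate. The following fact is well
known, and we include its proof.

\begin{lemma}\label{free}
The group $F$ is free on $q_1,q_2$.
\end{lemma}

\begin{proof}
The ring $\Lambda/5\Lambda$ is isomorphic to $M_2(\mathbb F_5)$, with the norm
corresponding to the determinant. So the four elements $5q_1^{\pm1}$,
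$5q_2^{\pm1}$ become matrices of rank one. The product of two of them that can
be adjacent in a reduced word has real part $-7$ or $9$, and is therefore nonzero
modulo $5$. A product of rank one matrices is nonzero if all products of adjacent
factors are. Hence $5^nw\notin5\Lambda$ for a reduced word $w$ of length $n\ge1$,
and $w\ne1$.
\end{proof}

Write $[z]$ for $z\in\Lambda$ regarded as an element of the additive group. Let
\[
\Gamma=\bigl\langle\,\Lambda,\ t_1,t_2\ \bigm|\ t_i[z]t_i^{-1}=[q_iz]
\ \text{ for }z\in5\Lambda,\ i=1,2\,\bigr\rangle .
\]
The associated subgroups $5\Lambda$ and $5q_i\Lambda$ have finite index in
$\Lambda$, so the Bass--Serre tree $\mathcal T$ is locally finite. It has a vertex
$y_0$ with stabilizer $\Lambda$, and each $t_i$ moves $y_0$ to a neighbour.

The group $\Gamma$ also acts isometrically on $\mathbb H$, by $[z](x)=x+z$ and
$t_i(x)=q_ix$. Thus
\[
g(x)=\psi(g)x+g(0)
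\]
for a homomorphism $\psi:\Gamma\to F$. The quotient $\mathcal T/\Gamma$ is a
finite graph, and the vertex stabilizers act geometrically on $\mathbb H$.
Consequently, as in \cite{LM}, the diagonal action of $\Gamma$ on the CAT(0) space
$Y=\mathbb H\times\mathcal T$ is geometric.

\subsection{The generating sets.}

For an integer $N\ge1$, Lemma~\ref{free} allows us to define a homomorphism
$\sigma_N:F\to\Gamma$ by
\[
\sigma_N(q_1)=t_1,\qquad\sigma_N(q_2)=[N]t_2 .
\]
Then $\psi\sigma_N$ is the identity of $F$. Let $S_N$ consist of
$t_1,t_2,[1],[\mathbf i],[\mathbf j],[\mathbf k]$, their inverses, and all
$\sigma_N(w)$ with $w\in F$ of length at most $N$. This is a finite symmetric
generating set of $\Gamma$.

\begin{lemma}\label{upper}
For the action on $Y$ we have $\lambda(S_N)\le\sqrt2\,N$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ let $\delta(g)$ be the Euclidean distance between the images of
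$0$ under $g$ and under $\sigma_N(\psi(g))$. These two isometries have the same
linear part, so $\delta(gg')\le\delta(g)+\delta(g')$. The function $\delta$
vanishes on $\sigma_N(F)$ and is at most $N$ on the other elements of $S_N$.

Let $g\in S_N^n$. It moves $y_0$ by at most $Nn$. If $\psi(g)\ne1$, then $g$ fixes
the point $(1-\psi(g))^{-1}g(0)$ of $\mathbb H$. If $\psi(g)=1$, then $g$ acts on
$\mathbb H$ as a translation by a vector of length $\delta(g)\le Nn$. In both
cases $\tau(g)\le\sqrt2\,Nn$.
\end{proof}

\begin{lemma}\label{lower}
There is $c>0$ such that $\ell(S_N)\ge cN^2$ for all $N$.
\end{lemma}

\begin{proof}
For $w\in F$ put $x_w=\sigma_1(w)(0)$. Then
\[
\sigma_N(w)(0)=Nx_w,\qquad x_{wu}=x_w+wx_u .
\]
For $u=q_1^nq_2$ and $u=q_1^nq_2^2$ the points $x_u$ are $q_1^n$ and
$q_1^n(1+q_2)$. Since $q_1$ has infinite order, they are dense in the two circles
$\{e^{\mathbf i\theta}\}$ and $\{e^{\mathbf i\theta}(1+q_2)\}$. These circles are
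symmetric about $0$. They span $\mathbb H$ over $\mathbb R$, because
$1+q_2\notin\mathbb R+\mathbb R\mathbf i$. So for every unit quaternion $q$ some
such $u$ satisfies $\operatorname{Re}(qx_u)>0$. By compactness of the unit
sphere, there are $\eta>0$ and $M\ge1$ such that $u$ can always be chosen of length
at most $M$ and with $\operatorname{Re}(qx_u)\ge\eta$.

Start from $w_0=1$ and put $w_{n+1}=w_nu$, where $u$ is chosen in this way for
$q=w_n$. Then $\operatorname{Re}x_{w_n}\ge\eta n$, and $w_n$ has length at most
$Mn$. Hence $\sigma_N(w_n)$ is a product of $\lceil Mn/N\rceil$ elements of $S_N$
and moves $0$ by at least $\eta Nn$. Thus we may take $c=\eta/M$.
\end{proof}

\begin{theorem}\label{counter}
The group $\Gamma$ is a CAT(0) group. For every geometric action of $\Gamma$ on a
proper geodesic space, the finite symmetric generating sets $S_N$ satisfy
$\ell(S_N)/\lambda(S_N)\to\infty$.
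\end{theorem}

\begin{proof}
For $Y$ this follows from Lemmas~\ref{upper} and~\ref{lower}. By the
\v Svarc--Milnor lemma, the orbit pseudometrics of any two geometric actions are
quasi-isometric. So $\ell$ and $\lambda$ change by a bounded factor that does not
depend on $N$.
\end{proof}

Forbidding a Euclidean factor does not restore the formula. The group
$\Gamma*\mathbb Z$ acts geometrically on a tree of copies of $Y$ joined by
segments. This CAT(0) space has no Euclidean factor. It contains $Y$ as a convex
$\Gamma$-invariant subset, so \eqref{fail} holds there for the same sets $S_N$.

\section{The BW-formula and length spectra}

Niblo and Reeves \cite{NR} proved that a Coxeter group of finite rank acts on a
finite-dimensional CAT(0) cube complex in such a way that its standard word
length is the combinatorial displacement of a vertex. The same is true of a
finitely generated right-angled Artin group acting on the universal cover of its
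Salvetti complex. Theorem~\ref{main} with $p=1$ therefore gives the following
statement.

\begin{corollary}
Let $G$ be a finitely generated Coxeter group or right-angled Artin group, with
standard word length $|\cdot|_G$. For every finite set $S\subset G$,
\[
\lim_{n\to\infty}\frac1n\max_{g\in S^n}|g|_G
=\sup_{n\ge1}\ \max_{g\in S^n}\ \lim_{k\to\infty}\frac{|g^k|_G}{kn}.
\]
\end{corollary}

More generally, an inequality between marked length spectra yields the same
inequality between distances at large scale. In the next two statements a cube
complex may carry any $\ell^p$-metric, and groups act on it by automorphisms.

\begin{theorem}\label{mls}
Let a group $G$ act geometrically on a proper geodesic space $Y$, and in any way on
a finite-dimensional CAT(0) cube complex $X$. Suppose that
$\tau_X(g)\le c\,\tau_Y(g)$ for all $g\in G$. Then, for $o\in X$ and $y\in Y$,
\[
\limsup_{d_Y(y,gy)\to\infty}\frac{d_X(o,go)}{d_Y(y,gy)}\le c .
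\]
\end{theorem}

\begin{proof}
Choose $C$ such that every point of $Y$ is within $C$ of the orbit of $y$. For
$R>0$ consider the finite set
\[
S=\{g\in G:d_Y(y,gy)\le R+2C\}.
\]
If $g\in S^n$, then $\tau_X(g)\le c\,\tau_Y(g)\le cn(R+2C)$. By Theorem~\ref{main},
the joint stable length of $S$ on $X$ is at most $c(R+2C)$.

Subdividing a geodesic from $y$ to $gy$, we see that every $g$ lies in $S^n$ for
$n=\lfloor d_Y(y,gy)/R\rfloor+1$. So the upper limit in question is at most
$c(1+2C/R)$. Let $R\to\infty$.
\end{proof}

\begin{corollary}
Let $G$ act geometrically on two proper finite-dimensional CAT(0) cube complexes
$X$ and $Y$, and suppose that $\tau_X=\tau_Y$ on $G$. Then
$d_X(o,go)/d_Y(y,gy)\to1$ as $g$ leaves every finite subset of $G$.
\end{corollary}

For the combinatorial metric, under additional hypotheses on the complexes,
Beyrer and Fioravanti \cite{BFi} proved the stronger assertion that the actions
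are isomorphic. Theorem~\ref{mls} becomes false if $X$ is allowed to be an
arbitrary CAT(0) space, even with a geometric action. To see this, compare
$\mathbb H\times\mathcal T$ with the Cayley graph of $\Gamma$ for $S_N$. The
hypothesis holds with the constant $\sqrt2\,N$ by Lemma~\ref{upper}, while by
Lemma~\ref{lower} the upper limit is at least of order $N^2$.

Our results do not describe all the CAT(0) spaces in which \eqref{bw} holds. In
particular, we do not know whether it holds for all geometric actions on
two-dimensional CAT(0) complexes. For cube complexes, we do not know whether the
supremum in \eqref{lam} is always attained.

\end{document}
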